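\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[numbers,compress]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\scan}{\textsc{BlockScan}\xspace}
\newcommand{\stag}{\textsc{Stagger}\xspace}
\newcommand{\main}{\textsc{ScanGreedy}\xspace}
\newcommand{\lspgb}{\textsc{LS+PGB}\xspace}

\title{Stale Gains Suffice: A Short Proof of Nearly Optimal\\ Submodular Maximization in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Dey, and Kuhnle showed that a monotone submodular function on $n$ elements can be maximized under a cardinality constraint to within $1-1/e-\eps$, with probability $1-O(1/n)$, in $O(\eps^{-2}\log(n/\eps))$ adaptive rounds and $O(n/\eps^2)$ expected queries. We give a short, self-contained proof of this theorem, with $O(n/\eps)$ expected queries. Our algorithm is built from one procedure, \scan, which reads a random permutation in blocks of geometrically increasing length and tests each element once, against the set held at the start of its block. Counting the positions of a single element shows that these stale tests are rarely wrong. The same procedure estimates the optimum and builds the solution. The proof needs no repeated filtering, no rule for selecting a prefix of a sample, and no tail bound other than Markov's inequality.
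\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f:2^{\N}\to\mathbb R_{\ge0}$ be a set function on a ground set $\N$ of size $n$, and write $\Delta_f(x\mid A)=f(A\cup\{x\})-f(A)$. We assume that $f$ is monotone and submodular, which together mean that
\[
\Delta_f(x\mid B)\ge\Delta_f(x\mid A)\ge0\qquad\text{for all $B\subseteq A\subseteq\N$ and $x\in\N$.}
\]
Given a value oracle for $f$ and an integer $1\le k\le n$, the goal is to find a set that approximately attains
\begin{equation*}
\opt=\max\{f(S):|S|\le k\}.\tag{SM}
\end{equation*}
The greedy algorithm has ratio $1-1/e$ \citep{NWF78}, and polynomially many queries cannot give a better constant \citep{NW78}.

Two costs matter on large instances. The \emph{query complexity} counts calls to the oracle. The \emph{adaptivity} counts rounds of calls, where the queries of a round may depend only on answers from earlier rounds. A constant ratio requires $\Omega(n)$ queries \citep{Kuhnle21}, and it requires $\Omega(\log n/\log\log n)$ rounds if the number of queries is polynomial \citep{BS18}.

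Ratio $1-1/e-\eps$ in logarithmically many rounds was reached in \citep{BRS19a,EN19,CQ19,FMZ19}. The algorithm \lspgb of \citet{CDK21} attains it with high probability and a linear expected number of queries (Table~\ref{tab:cmp}). It first estimates $\opt$ with \textsc{LinearSeq}, and then calls \textsc{ThresholdSeq} at decreasing thresholds. Each of these procedures repeatedly filters a pool of candidates, permutes the pool, and adds a carefully chosen prefix. Most of the analysis goes into showing that the prefix is short enough to be valuable and long enough to shrink the pool. This takes a separate selection rule for each procedure, comparison lemmas for dependent Bernoulli trials, and Chernoff bounds. We therefore ask: \emph{can the same guarantees be proved without maintaining a pool or choosing prefixes of it?}

\subsection{Contributions}

\begin{table}[t]
\caption{Guarantees of selected algorithms for (SM); the first three rows are as reported in \citep{CDK21}. Entries marked $\dagger$ hold in expectation or with constant probability. The others hold with probability $1-O(1/n)$.}\label{tab:cmp}
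\begin{center}\small
\begin{tabular}{llll}
\toprule
Reference & Ratio & Adaptivity & Queries\\
\midrule
\citet{EN19} & $1-1/e-\eps$ & $O(\eps^{-2}\log n)$ & $O(n\,\mathrm{poly}(\log n,1/\eps))$\\
\citet{FMZ19} & $1-1/e-\eps\ \dagger$ & $O(\eps^{-2}\log n)$ & $O(n\eps^{-3}\log(1/\eps))\ \dagger$\\
\citet{CDK21} (\lspgb) & $1-1/e-\eps$ & $O(\eps^{-2}\log(n/\eps))$ & $O(n/\eps^2)\ \dagger$\\
\midrule
\main (Theorem~\ref{thm:main}) & $1-1/e-\eps$ & $O(\eps^{-2}\log(n/\eps))$ & $O(n/\eps)\ \dagger$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

The first contribution is \scan (Section~\ref{sec:scan}), a threshold procedure whose blocks are fixed before any query is made. Its bounds on rounds and queries are deterministic. Its only defect is that it accepts some elements whose gain has dropped too low since their block began. One counting argument bounds both the expected number and the expected value of these elements (Theorem~\ref{thm:scan}). The argument allows the threshold to rise during the scan, so it replaces the analyses of both \textsc{LinearSeq} and \textsc{ThresholdSeq}.

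The second contribution is a cheap passage from expectation to high probability (Lemma~\ref{lem:stagger}). Most queries of a scan occur in its last rounds. We can therefore keep logarithmically many independent scans in progress, started at staggered times, for the expected price of a constant number of them.

Together these give \main (Section~\ref{sec:main}), which answers the question for every $k$. With probability at least $1-1/n$ it has ratio $1-1/e-\eps$. It always stops within $O(\eps^{-2}\log(n/\eps))$ rounds, and it makes $O(n/\eps)$ queries in expectation. This implies the main guarantee of \citep{CDK21}, namely their Theorem~3 applied after their Theorem~1, with no initial solution required as input. We prove the guarantee for a different algorithm, and we make no claim about how the two compare in experiments. No result from the literature is used in the proof.

\subsection{Additional Related Work}

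\textbf{Parallel Threshold Procedures.}
Filtering combined with random prefixes is the adaptive sequencing technique of \citet{BRS19b}, which also underlies \textsc{FAST} \citep{BBS20} and \lspgb. Later variants keep this outline. The one in \citep{CK24} has a simpler prefix rule, which counts the elements whose gain meets the threshold, and the one in \citep{CDK22} stops at the first failing prefix. Both treat a fixed threshold, and both are analyzed through the rate at which the pool shrinks. \citet{CGW23} reduce the expected cost of thresholding to $O(n+\eps^{-1}\log n)$ queries. They obtain $O(n/\eps+\eps^{-2}\log n)$ queries overall, with a ratio that holds in expectation. Thus the leading term of our query bound has appeared before.

\textbf{Growing Blocks in a Random Order.}
Processing a random permutation block by block is a familiar way to parallelize a greedy algorithm \citep{BFS12}. \citet{BGSS20} show for several incremental algorithms that ignoring the dependences within doubling blocks adds little work. Closest in spirit to \scan is the work of \citet{DDLM24} on set cover and hypergraph matching. They sample with slowly increasing probabilities, leave conflicts within a sample unresolved, and lose a factor $1+\eps$ in expectation. For high probability they run independent copies, at a logarithmic cost in work. The schedule of \scan belongs to this line of work. What we add is its analysis for submodular functions with rising thresholds, and the staggered restarts.

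\textbf{Algorithms with Few Queries.}
Decreasing thresholds are due to \citet{BV14}. The threshold $f(A)/k$ and the argument about the last $k$ elements, which we adapt in Lemma~\ref{lem:estimate}, come from \citet{Kuhnle21} and are also the basis of \textsc{LinearSeq}. The plan of estimating $\opt$ first and then using $O(1/\eps)$ thresholds appears in \citep{Kuhnle21,LFKK22,CDK21}. Ending a stage once it has gained enough value resembles the epochs of \citet{BRS19a}.

\textbf{Organization.}
Section~\ref{sec:scan} analyzes \scan and its restarts. Section~\ref{sec:main} applies them to two kinds of threshold and proves the main theorem.

\section{A Parallelizable Scan with Linear Query Complexity: \scan}\label{sec:scan}

\begin{algorithm}[t]
\caption{One scan of the ground set, in $O(m\log(2n))$ rounds and at most $3n$ queries.}\label{alg:scan}
\begin{algorithmic}[1]
\Procedure{BlockScan}{$g,\phi,m$}
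\State $(v_1,\dots,v_n)\gets$ a uniformly random permutation of $\N$; \ $A\gets$ the empty sequence
\For{$j\gets1$ to $r$}
\State $C\gets\{v_i: i\text{ is in block }j\text{ and }\Delta_g(v_i\mid A)>\phi(g(A))\}$ \Comment{one round}
\State append the elements of $C$ to $A$, in order of position
\EndFor
\State query $g$ on every nonempty prefix of $A$ \Comment{one round}
\State \Return $A$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The input of \scan (Alg.~\ref{alg:scan}) is a monotone submodular function $g$ on $\N$ with $g(\emptyset)=0$, a nondecreasing function $\phi:[0,\infty)\to[0,\infty]$, and an integer $m\ge2$. We say that $x$ \emph{passes} a set $A$ if
\[
\Delta_g(x\mid A)>\phi(g(A)).
\]
As $A$ grows, the left side can only fall and the right side can only rise. Hence \emph{an element that passes $A$ passes every subset of $A$}.

\textbf{Description of \scan.}
Put $s_1=1$ and $s_{j+1}=s_j+\lfloor s_j/m\rfloor+1$. Block $j$ consists of the positions $i\le n$ with $s_j\le i<s_{j+1}$, and $r$ is the number of nonempty blocks. Since $s_{j+1}\ge(1+1/m)s_j$ and $(1+1/m)^m\ge2$,
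\begin{equation}\label{eq:double}
s_{j+m}\ge2s_j,\qquad\text{and so}\qquad r\le m(1+\log_2n).
\end{equation}
The procedure accepts each element that passes the set held at the start of its block.

For $x$ in the output $A$, let $A_x$ be the set of elements preceding $x$ in $A$, and let $w(x)=\Delta_g(x\mid A_x)$. We write $w(X)=\sum_{x\in X}w(x)$, so that $w(A)=g(A)$. Call $x\in A$ \emph{timely} if it passes $A_x$, and \emph{late} otherwise. Let $T$ and $L$ be the sets of timely and late elements. The last round of the procedure reveals $w$, $T$ and $L$.

\begin{theorem}\label{thm:scan}
\scan uses $r+1$ rounds and at most $3n$ queries, and its output satisfies the following.
\begin{enumerate}
\item[1)] $\Delta_g(x\mid A)\le\phi(g(A))$ for every $x\in\N$.
\item[2)] $\E|L|\le\E|T|/m$ and $\E\,w(L)\le\E\,w(T)/m$.
\end{enumerate}
\end{theorem}

\textbf{Overview.}
The order of the other elements gives each $x$ a deadline $d$, after which it no longer passes. It is timely if it lands in one of the first $d$ positions. It is late only if it lands after $d$ but still in the block of $d$, and there are at most $d/m$ such positions.

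\subsection{Proof of Theorem~\ref{thm:scan}}

\textbf{Adaptivity and Query Complexity.}
The round for a block queries $g(A)$ and each $g(A\cup\{v_i\})$, which is at most two queries per position. The last round makes at most $n$ queries.

\textbf{Remaining Gains.}
An element of $A$ has gain zero with respect to $A$. Any other element failed to pass some subset of $A$, and so does not pass $A$. This is Property~1.

\textbf{Late Elements.}
Fix $x\in\N$ and condition on the relative order of the other $n-1$ elements. The position $i$ of $x$ is then uniform on $\{1,\dots,n\}$. For $1\le p\le n$, let $B_p$ be the set accepted from the first $p-1$ positions when $x$ is placed last. The decision at a position does not depend on the elements in later positions. So for every value of $i$ and every $p\le i$, the set accepted from the first $p-1$ positions is $B_p$.

Since $B_1\subseteq\dots\subseteq B_n$, there is a $d\in\{0,\dots,n\}$, not depending on $i$, such that $x$ passes $B_p$ exactly when $p\le d$. Let $s\le i$ be the first position of the block containing $i$. Then $x$ is accepted exactly when $s\le d$, and in that case $A_x=B_i$. Therefore
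\[
x\in T\iff i\le d,\qquad\qquad x\in L\iff s\le d<i.
\]
If $d=0$, neither event occurs. Otherwise, $x$ is timely for $d$ values of $i$, and it is late only for the values after $d$ in the block containing $d$. That block starts at some $s_j\le d$ and has at most $\lfloor s_j/m\rfloor$ further positions, so there are at most $d/m$ late values. Moreover, $w(x)=\Delta_g(x\mid B_i)$ is at least $\Delta_g(x\mid B_d)$ at each timely value of $i$, and at most $\Delta_g(x\mid B_d)$ at each late value. Thus the expected contribution of $x$ to $|L|$ is at most $1/m$ times its expected contribution to $|T|$, and likewise for $w(L)$ and $w(T)$. Removing the conditioning and summing over $x$ gives Property~2. \qed

\subsection{High Probability by Staggered Restarts}

A \emph{check} is a condition on the output of \scan that can be evaluated without further queries. Given a check and an integer $t\ge1$, the procedure $\stag(g,\phi,\text{check})$ starts an independent run of $\scan(g,\phi,m)$ every $2m$ rounds, up to $t$ runs in all. As soon as a run finishes and satisfies the check, \stag abandons the other runs and returns that output. If none of the $t$ runs satisfies the check, it reports failure.

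\begin{lemma}\label{lem:stagger}
Suppose that one run satisfies the check with probability at least $1/2$. Then \stag fails with probability at most $2^{-t}$, uses at most $r+1+2mt$ rounds, and makes at most $8n$ queries in expectation.
\end{lemma}

\begin{proof}
The first two claims follow from the definition. Runs finish in the order in which they start. Let $I$ be the number that have finished when \stag stops. Then $\Pr(I>i)\le2^{-i}$ for $i\ge0$, so $\E I\le2$, and the finished runs cost at most $6n$ queries in expectation.

For $h\ge1$, run $I+h$, if it has started, has read only its first $r+1-2mh$ blocks. Since $mh\ge2$, Inequality~\eqref{eq:double} bounds the number of positions it has read by
\[
s_{r+2-2mh}\le s_{r-mh}\le2^{-h}s_r\le2^{-h}n.
\]
At two queries per position, the abandoned runs cost at most $2n$ queries in total.
\end{proof}

\section{From Scans to Nearly the Optimal Ratio}\label{sec:main}

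From now on $m\ge16$ and $f(\emptyset)=0$. The latter costs one query and loses no generality, because a ratio for $f-f(\emptyset)$ is also a ratio for $f$. If $O$ is an optimal solution, then every set $X$ satisfies
\begin{equation}\label{eq:gap}
\opt-f(X)\le f(O\cup X)-f(X)\le\sum_{o\in O}\Delta_f(o\mid X)\le k\max_{x\in\N}\Delta_f(x\mid X).
\end{equation}

\subsection{Estimating the Optimum}

\begin{lemma}\label{lem:estimate}
Run \scan with $g=f$ and $\phi(y)=y/k$. The check $w(L)\le f(A)/2$ holds with probability at least $1/2$. Whenever it holds, $\opt\le2f(A)\le8\,\opt$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:scan}(1) and Inequality~\eqref{eq:gap} give $\opt\le2f(A)$ on every run.

Next we show that $w(T)\le2\,\opt$ on every run. Any $K\subseteq A$ with $|K|\le k$ satisfies
\[
w(K)\le\sum_{x\in K}\Delta_f(x\mid A_x\cap K)=f(K)\le\opt.
\]
This settles the case $|T|\le k$. Otherwise let $K$ be the last $k$ timely elements, and let $z$ be the first of them. Each $x\in K$ has $w(x)>f(A_x)/k\ge f(A_z)/k$. Hence $w(K)\ge f(A_z)=w(A_z)\ge w(T\setminus K)$, and so $w(T)\le2w(K)\le2\,\opt$.

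By Theorem~\ref{thm:scan}(2), $\E\,w(L)\le2\,\opt/m\le\opt/8$. By Markov's inequality, with probability at least $1/2$ we have $w(L)\le\opt/4\le f(A)/2$. Finally, if the check holds, then $w(T)=f(A)-w(L)\ge f(A)/2$, so $f(A)\le4\,\opt$.
\end{proof}

\subsection{The Greedy Stages and the Main Algorithm}

\begin{algorithm}[t]
\caption{The main algorithm. It stops and reports failure if a call to \stag fails.}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{ScanGreedy}{$f,k,\eps$}
\State $m\gets\lceil21/\eps\rceil$; \ $t\gets\lceil\log_2((5m+1)n)\rceil$ \Comment{used by every call to \stag}
\State $A\gets\stag\bigl(f,\ y\mapsto y/k,\ w(L)\le f(A)/2\bigr)$
\State $R_0\gets2f(A)$; \ $S_0\gets$ the empty sequence
\For{$j\gets1$ to $5m$}
\State $R_j\gets R_{j-1}/(1+1/m)$
\State $A\gets\stag\bigl(f_{S_{j-1}},\ \phi_{R_j},\ |L|\le4k/m^2\bigr)$
\State $S_j\gets S_{j-1}$ followed by $A$
\EndFor
\State \Return $S'\gets$ the first $\min\{k,|S_{5m}|\}$ elements of $S_{5m}$
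\EndProcedure
\end{algorithmic}
\end{algorithm}

\textbf{Description of \main.}
The algorithm (Alg.~\ref{alg:main}) keeps a sequence $S$ and an upper bound on the gap $\opt-f(S)$. Lemma~\ref{lem:estimate} supplies the first bound, and each stage divides the bound by $1+1/m$. A stage whose target bound is $R\ge0$ scans the monotone submodular function $f_S(X)=f(S\cup X)-f(S)$ with the threshold
\[
\phi_R(y)=\begin{cases}R/k&\text{if }y<R/m,\\ \infty&\text{otherwise.}\end{cases}
\]
In words, the stage looks for gains above $R/k$ until it has collected value $R/m$.

\begin{lemma}\label{lem:stage}
Suppose that $\opt-f(S)\le(1+1/m)R$, and run \scan with $g=f_S$ and $\phi=\phi_R$. Then $A$ is disjoint from $S$, and $\opt-f(S\cup A)\le R$. The check $|L|\le4k/m^2$ holds with probability at least $1/2$.
\end{lemma}

\begin{proof}
Elements of $S$ have gain zero and are never accepted. If $g(A)\ge R/m$, the bound on the gap follows from the hypothesis. If not, Theorem~\ref{thm:scan}(1) gives $\Delta_f(x\mid S\cup A)\le R/k$ for all $x$, and the bound follows from Inequality~\eqref{eq:gap}.

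Every timely $x$ has $w(x)>R/k$ and $g(A_x)<R/m$. If $T\ne\emptyset$, taking $x$ to be its last element gives $(|T|-1)R/k\le g(A_x)<R/m$. So $|T|\le k/m+1$ on every run, and $\E|L|\le k/m^2+1/m$ by Theorem~\ref{thm:scan}(2). As $|L|$ is an integer, the check can fail only if $|L|\ge\max\{1,4k/m^2\}$. By Markov's inequality, this has probability at most $1/4+1/m\le1/2$.
\end{proof}

\begin{theorem}\label{thm:main}
For every instance $(f,k)$ of \textup{(SM)} and every $0<\eps<1-1/e$, \main uses $O(\eps^{-2}\log(n/\eps))$ adaptive rounds and has the following properties.
\begin{enumerate}
\item[1)] It succeeds with probability at least $1-1/n$.
\item[2)] It makes $O(n/\eps)$ queries in expectation.
\item[3)] When it succeeds, its output satisfies $|S'|\le k$ and $f(S')\ge(1-1/e-\eps)\,\opt$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Success Probability.}
If the first call to \stag succeeds, Lemma~\ref{lem:estimate} gives $\opt\le R_0\le8\,\opt$. By Lemma~\ref{lem:stage} and induction,
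\begin{equation}\label{eq:inv}
\opt-f(S_j)\le R_j
\end{equation}
for $j=0$ and after each completed stage $j$. Hence, conditioned on any history that leads to a call of \stag, the hypothesis of Lemma~\ref{lem:stagger} holds for that call. There are at most $5m+1$ calls, so the probability that one fails is at most $(5m+1)2^{-t}\le1/n$.

\textbf{Adaptivity and Query Complexity.}
The value $f(S_{j-1})$ is known when stage $j$ begins, so a query to $f_{S_{j-1}}$ costs one query to $f$. By Lemma~\ref{lem:stagger} and Inequality~\eqref{eq:double}, the calls use at most $(5m+1)(r+1+2mt)=O(m^2\log(mn))$ rounds, and at most $8(5m+1)n$ queries in expectation. Since $m=O(1/\eps)$, these are the stated bounds.

\textbf{Approximation Ratio.}
Suppose that all calls succeed. If $|S_{5m}|\le k$, then $S'=S_{5m}$, and Inequality~\eqref{eq:inv} gives
\[
\opt-f(S')\le R_{5m}\le R_0/2^5\le\opt/4\le\opt/e.
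\]

Otherwise $|S'|=k$. The checks allow at most $5m\cdot4k/m^2=20k/m$ late elements over all stages, so at least $(1-20/m)k$ elements of $S'$ were timely. Let $x$ be one of them, added in stage $j$, and let $P\supseteq S_{j-1}$ be the set of elements preceding it in $S'$. By Inequality~\eqref{eq:inv},
\[
\Delta_f(x\mid P)>\frac{R_j}{k}=\frac{m}{(m+1)k}\,R_{j-1}\ge\frac{m}{(m+1)k}\bigl(\opt-f(P)\bigr).
\]
So each timely element of $S'$ multiplies the gap by at most $1-\frac{m}{(m+1)k}$, and late elements do not increase it. Therefore
\[
\opt-f(S')\le\exp\Bigl(-\frac{m-20}{m+1}\Bigr)\opt\le e^{-1+\eps}\,\opt\le(1/e+\eps)\,\opt.
\]
The second inequality uses $21/(m+1)\le\eps$, and the third holds because $e^u$ has derivative at most $1$ for $u\le0$.
\end{proof}

\section{Concluding Remarks}

The guarantees of \lspgb follow from one property of a random order: when blocks grow by a factor of about $1+1/m$, an element is at least $m$ times as likely to meet its deadline as to miss it within the same block. With the threshold $f(A)/k$, this property yields an estimate of $\opt$. With a threshold that becomes infinite once enough value is collected, it yields a greedy stage. Staggered restarts make both reliable at a constant-factor cost in expected queries. We have not optimized the constants, and the practical performance of \main remains to be evaluated.

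\end{document}
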